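\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\theoremstyle{plain}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title{A short proof of the rigidity of log morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moriwaki's rigidity theorem for log morphisms of
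semistable schemes. The proof needs no classification of log structures.
It applies to every flat and log smooth source whose fibers have no embedded
points, and to every fine target.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In their solution \cite{IM} of Kato's finiteness conjecture for dominant
rational maps, Iwanari and Moriwaki showed that, under a mild condition, a log
morphism of semistable varieties is determined by its underlying morphism of
schemes. Moriwaki \cite{Mo1,Mo2} extended this rigidity theorem to an arbitrary
locally noetherian base. The purpose of this note is to derive his theorem
directly from the definition of log smoothness.

We first recall the statement. A morphism $X \to S$ to a locally noetherian
scheme is \emph{semistable} if it is flat and of finite type, and if the
completed local rings of its geometric fibers at closed points have the form
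\[
k[\![T_1, \ldots, T_n]\!]/(T_1 \cdots T_l).
\]
For a morphism $g : (Y, M_Y) \to (S, M_S)$ of fine log schemes, put
\[
\Supp(M_Y/M_S) = \{ y \in Y \mid
\text{$M_{S,\overline{g(y)}} \times \OO_{Y,\bar y}^{\times} \to M_{Y,\bar y}$
is not surjective} \}.
\]
An $S$-morphism $\phi : X \to Y$ is \emph{admissible over $s \in S$} if it maps
no irreducible component of the geometric fiber $X_{\bar s}$ into
$\Supp(M_{Y_{\bar s}}/M_{\bar s})$, where $Y_{\bar s}$ and $\bar s$ carry the
pulled-back log structures. It is \emph{admissible} if this holds for every $s$.

\begin{IntroTheorem}[Rigidity theorem, {\cite[Theorem~A]{Mo1}}]
\label{thm:A}
Let $S$ be locally noetherian, and let $(X, M_X) \to (S, M_S)$ and
$(Y, M_Y) \to (S, M_S)$ be log smooth and integral morphisms of fine log schemes
whose underlying morphisms are semistable. An admissible $S$-morphism
$\phi : X \to Y$ has at most one extension to a log morphism
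\[
(\phi, h) : (X, M_X) \to (Y, M_Y)
\]
over $(S, M_S)$.
\end{IntroTheorem}

We obtain this theorem, together with its form over a single point of $S$
\cite[Theorem~3.1]{Mo1}, from the following more general statement.

\begin{IntroTheorem}
\label{thm:B}
Let $S$ be locally noetherian, let $f : (X, M_X) \to (S, M_S)$ and
$g : (Y, M_Y) \to (S, M_S)$ be morphisms of fine log schemes, and let $s \in S$.
Suppose that $f$ is log smooth and flat, and that the fiber $X_s$ has no embedded
points. If an $S$-morphism $\phi : X \to Y$ is admissible over $s$, then any two
extensions $(\phi, h)$ and $(\phi, h')$ over $(S, M_S)$ satisfy
$h_{\bar x} = h'_{\bar x}$ for all $x \in X_s$.
\end{IntroTheorem}

The earlier proof of Theorem~\ref{thm:A}, which is the only one we know of, has
three stages. First, good charts are constructed and the monoids that can occur
on a semistable variety are classified \cite[\S\S1--3]{IM}. Second, the theorem
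over an algebraically closed field is deduced from the classification
\cite[Theorem~4.1]{IM}. Third, it is lifted through the infinitesimal
neighborhoods of a fiber; this requires four cases, according to the monoids on
$X$ and $Y$, and a computation with power series \cite[\S3]{Mo1}. We use none of
these results.

Our argument is as follows. Admissibility forces $h = h'$ at the generic points
of $X_s$. So it is enough to show that two sections $a, b$ of $M_X$ which agree
at those points agree at each $x \in X_s$. Their agreement at \emph{one} generic
point yields a relation $ac = bd$ near $x$, in which the functions $\alpha(c)$
and $\alpha(d)$ attached to $c$ and $d$ are nonzero on the fiber. Their agreement
at \emph{all} generic points then gives $\alpha(c) = \alpha(d)$. By applying the
lifting property of $f$ to a truncated monoid algebra, we see that $c$ and $d$
differ by a unit. Hence so do $a$ and $b$, and this last unit is $1$ because it
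is $1$ at the generic points.

The final step, in which a density argument removes the unit, is not new. Felten
\cite[\S2 and Proposition~10.1]{Fe} uses it for infinitesimal automorphisms of
saturated log smooth morphisms, where agreement up to a unit is automatic. The
comparison of $c$ and $d$ is a relative analogue of the injectivity of $\alpha$
on a log regular scheme (\cite{Ka2}; see also \cite[\S12.5]{GR}), and the test
ring is suggested by Kato's description in \cite{Ka2} of the completed local
rings of such a scheme. What we add is the passage from $a, b$ to $c, d$, which
makes such a comparison useful even when $\alpha(a) = \alpha(b) = 0$.

Two elementary lemmas on rings are proved in \S1. In \S2 we show that a section
of $M_X$ is determined along a fiber by its germs at the generic points.
Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in \S3.

\subsection*{Conventions and terminology}
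We follow \cite{Ka1}, and list here the definitions and formal properties that we
need.

\medskip
\noindent 1.
Log structures are sheaves in the \'etale topology. We write
$\alpha : M_X \to \OO_X$ for the structure map, and $\bar a$ for the class of a
section $a$ in $\Mbar_X = M_X/\OO_X^{\times}$. The operation is multiplicative in
$M_X$, and additive in $\Mbar_X$ and in charts. For $x \in X$, we denote by
$\mm_x$ the maximal ideal of $\OO_{X,x}$, and by $\bar x$ a geometric point over
$x$ with values in an algebraically closed field. The \'etale stalk
$\OO_{X,\bar x}$ is faithfully flat over $\OO_{X,x}$. A \emph{generic point} of a
scheme is the generic point of one of its irreducible components.

\medskip
\noindent 2.
A monoid is \emph{fine} if it is finitely generated and cancellative, and
\emph{sharp} if its only invertible element is $0$. If $M_X$ is a fine log
structure, then $M_{X,\bar x}$ is cancellative, and $\Mbar_{X,\bar x}$ is fine
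and sharp. Pulling back a log structure does not change the stalks of $\Mbar$
\cite[(1.4)]{Ka1}.

\medskip
\noindent 3.
\'Etale locally, a fine log structure has a chart $\pi : P \to \Gamma(X, M_X)$
with $P$ fine. By the construction of the associated log structure
\cite[(1.3)]{Ka1}, we have $M_{X,\bar x} = \OO_{X,\bar x}^{\times} \cdot \pi(P)$
for every $x \in X$. Moreover, $\pi(p)$ and $\pi(p')$ have the same class in
$\Mbar_{X,\bar x}$ if and only if $p + r = p' + r'$ for some $r, r' \in P$ such
that $\alpha(\pi(r))$ and $\alpha(\pi(r'))$ do not vanish at $x$.

\medskip
\noindent 4.
A morphism $(X, M_X) \to (S, M_S)$ of fine log schemes is \emph{log smooth} if
$X \to S$ is locally of finite presentation and the following holds
\cite[(3.3)]{Ka1}. Let $(T, M_T)$ be a fine log scheme over $(S, M_S)$, and let
$T_0 \subseteq T$ be defined by an ideal of square zero and carry the restricted
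log structure. Then every log morphism $T_0 \to X$ over $(S, M_S)$ extends to $T$
over $(S, M_S)$, \'etale locally on $T$. The word \emph{flat} always refers to
the underlying morphism of schemes.

\section{Algebraic preliminaries}

The first lemma is classical (cf.\ \cite[Theorem~22.5]{Ma}). We include the proof
for completeness.

\begin{Lemma}
\label{lem:density}
Let $X \to S$ be a flat morphism of locally noetherian schemes, let $s \in S$,
and let $x \in X_s$. Suppose that $X_s$ has no embedded points. If
$z \in \OO_{X,x}$ becomes zero in $\OO_{X,\eta}$ for every generic point $\eta$
of $X_s$ specializing to $x$, then $z = 0$.
\end{Lemma}

\begin{proof}
Put $A = \OO_{S,s}$, $\mm = \mm_s$ and $B = \OO_{X,x}$. The points $\eta$
correspond to the associated primes $\pp_1, \ldots, \pp_r$ of the $B$-module
$B/\mm B$. No $\pp_i$ contains the annihilator of $z$, so prime avoidance gives
$e \in B \setminus \bigcup_i \pp_i$ with $ez = 0$. Multiplication by $e$ is
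injective on $B/\mm B$. By flatness,
\[
\mm^n B/\mm^{n+1} B \simeq (\mm^n/\mm^{n+1}) \otimes_{A/\mm} B/\mm B,
\]
so it is injective on each of these modules as well. Hence
$z \in \bigcap_n \mm^n B = 0$.
\end{proof}

The second lemma provides the test ring. For a field $k$ and a monoid $P$, let
$t^p$ $(p \in P)$ denote the standard basis of $k[P]$.

\begin{Lemma}
\label{lem:ring}
Let $P$ be a fine and sharp monoid, and let $\gamma \in P$. Put
\[
D = \{ p \in P \mid \gamma \in p + P \}
\quad\text{and}\quad
R = k[P]/(t^p \mid p \notin D).
\]
Then $t^p \neq 0$ in $R$ if and only if $p \in D$. The ideal
$\nn = (t^p \mid p \neq 0)$ of $R$ is nilpotent, and $R/\nn = k$.
\end{Lemma}

\begin{proof}
The sets $P \setminus D \subseteq P \setminus \{0\}$ are stable under adding
elements of $P$. Thus $\{ t^p \}_{p \in D}$ is a basis of $R$, and $R/\nn = k$.
Let $p \neq 0$. If $np \in D$ for all $n \geq 0$, then the ideals
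$(t^{\gamma - np})$ form a strictly increasing chain in the noetherian ring
$k[P]$, which is impossible. So $t^p$ is nilpotent in $R$. Since $R$ is
noetherian, $\nn$ is nilpotent.
\end{proof}

\section{Sections of a log structure along a fiber}

Throughout this section, $f : (X, M_X) \to (S, M_S)$ is a log smooth morphism of
fine log schemes, $S$ is locally noetherian, and $s \in S$.

\begin{Lemma}
\label{lem:key}
Let $x \in X_s$ and $c, d \in M_{X,\bar x}$. If
$\alpha(c) = \alpha(d) \notin \mm_s \OO_{X,\bar x}$, then $\bar c = \bar d$ in
$\Mbar_{X,\bar x}$.
\end{Lemma}

\begin{proof}
Write $\bar x : T_0 = \Spec(k) \to X$, and put $\bar s = f \circ \bar x$,
$M_0 = \bar x^* M_X$ and $P = \Mbar_{X,\bar x} = \Mbar_0$. As $k^{\times}$ is
divisible, the extension
\[
1 \to k^{\times} \to M_0^{\mathrm{gp}} \to P^{\mathrm{gp}} \to 0
\]
splits. The monoid $M_0$ is the inverse image of $P$ in $M_0^{\mathrm{gp}}$, so a
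splitting identifies it with $k^{\times} \times P$. The structure map sends
$(\lambda, p)$ to $\lambda$ if $p = 0$, and to $0$ otherwise.

Take $D$, $R$ and $\nn$ as in Lemma~\ref{lem:ring} with $\gamma = \bar c$, and
let $T = \Spec(R)$. The ring $R$ is artinian and local with algebraically closed
residue field. Hence \'etale coverings of $T$ have sections, and we may identify
an \'etale sheaf on $T$ with its stalk. Give $T$ the fine log structure with
chart $p \mapsto t^p$, that is,
\[
M_T = R^{\times} \times P \longrightarrow R, \qquad (u, p) \longmapsto u t^p.
\]
Its restriction to $T_0 = \Spec(R/\nn)$ is $M_0$.

\begin{Claim}
The homomorphisms
\[
\OO_{S,\bar s} \to k \subseteq R
\quad\text{and}\quad
M_{S,\bar s} \to M_{X,\bar x} \to M_0 = k^{\times} \times P \subseteq M_T
\]
define a log morphism $(T, M_T) \to (S, M_S)$.
\end{Claim}

We must check that they commute with the structure maps. This is clear on units.
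Let $q \in M_{S,\bar s}$ be a non-unit, with image $(\lambda, p) \in M_T$. Then
$\alpha(q)$ lies in $\mm_s \OO_{S,\bar s}$, and so maps to $0$ in $R$. If $p$
belonged to $D$, then $c$ would be a multiple of the image of $q$ in
$M_{X,\bar x}$, and we would have $\alpha(c) \in \mm_s \OO_{X,\bar x}$. Therefore
$p \notin D$, and $\lambda t^p = 0$ in $R$. This proves the claim.

\medskip
By construction, the square
\[
\begin{CD}
(T_0, M_0) @>{\bar x}>> (X, M_X) \\
@VVV @VV{f}V \\
(T, M_T) @>>> (S, M_S)
\end{CD}
\]
commutes. Apply Convention~4 successively to the finitely many thickenings
$\Spec(R/\nn^{i}) \subseteq \Spec(R/\nn^{i+1})$, whose \'etale coverings also
have sections. This extends $\bar x$ to a log morphism $(T, M_T) \to (X, M_X)$.
Let
\[
\rho : \OO_{X,\bar x} \to R
\quad\text{and}\quad
\rho^{\flat} : M_{X,\bar x} \to R^{\times} \times P
\]
be the induced maps. The second component of $\rho^{\flat}(m)$ can be read off on
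$T_0$, so it equals $\bar m$. Consequently
\[
\rho(\alpha(m)) \in R^{\times} \cdot t^{\bar m}
\qquad (m \in M_{X,\bar x}).
\]
Since $\bar c \in D$, we get $\rho(\alpha(d)) = \rho(\alpha(c)) \neq 0$. Hence
$\bar d \in D$, that is, $\bar c \in \bar d + P$. The hypothesis is symmetric in
$c$ and $d$, so also $\bar d \in \bar c + P$. As $P$ is cancellative and sharp,
$\bar c = \bar d$.
\end{proof}

\begin{Proposition}
\label{prop:sections}
Suppose that $f$ is flat and that $X_s$ has no embedded points. Let $U \to X$ be
\'etale, and let $a, b \in \Gamma(U, M_X)$. If $a_{\bar\xi} = b_{\bar\xi}$ for
every generic point $\xi$ of $U_s$, then $a_{\bar x} = b_{\bar x}$ for every
$x \in U_s$.
\end{Proposition}

\begin{proof}
An \'etale morphism sends generic points to generic points, and its source has no
embedded points if its target has none. We may therefore assume that $U = X$, and
replace $X$ by an \'etale neighborhood of $\bar x$ whenever convenient. In
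particular, we may assume that there is a chart $\pi : P \to \Gamma(X, M_X)$ and
that
\[
a = u\,\pi(p), \qquad b = v\,\pi(p')
\]
with $u, v \in \Gamma(X, \OO_X^{\times})$ and $p, p' \in P$.

Choose a generic point $\eta$ of $X_s$ specializing to $x$. Since
$a_{\bar\eta} = b_{\bar\eta}$, Convention~3 gives $r, r' \in P$ with
$p + r = p' + r'$ and with $\alpha(\pi(r))$ not vanishing at $\eta$. Put
$c = v\,\pi(r)$ and $d = u\,\pi(r')$. Then
\[
ac = bd \quad\text{in } \Gamma(X, M_X).
\]
At every generic point $\xi$ of $X_s$, we can cancel $a_{\bar\xi} = b_{\bar\xi}$
and obtain $c_{\bar\xi} = d_{\bar\xi}$. Lemma~\ref{lem:density}, applied to
$\alpha(c) - \alpha(d)$, shows that $\alpha(c) = \alpha(d)$ in $\OO_{X,x}$. This
function does not vanish at $\eta$, so it does not belong to
$\mm_s \OO_{X,x} = \OO_{X,x} \cap \mm_s \OO_{X,\bar x}$. By Lemma~\ref{lem:key},
$\bar c = \bar d$ in $\Mbar_{X,\bar x}$. The relation $ac = bd$ now gives
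$\bar a = \bar b$ in $\Mbar_{X,\bar x}$.

After passing to a further \'etale neighborhood, we thus have $a = wb$ with
$w \in \Gamma(X, \OO_X^{\times})$. Cancelling again, we find $w_{\bar\xi} = 1$ at
every generic point $\xi$ of $X_s$. Lemma~\ref{lem:density}, applied to $w - 1$,
shows that $w = 1$ in $\OO_{X,x}$.
\end{proof}

\section{Rigidity theorem}

Let $S$ be a locally noetherian scheme, and let $s \in S$. We fix morphisms
$f : (X, M_X) \to (S, M_S)$ and $g : (Y, M_Y) \to (S, M_S)$ of fine log schemes,
and two log morphisms
\[
(\phi, h),\ (\phi, h') : (X, M_X) \to (Y, M_Y)
\]
over $(S, M_S)$ with the same underlying morphism $\phi$. Admissibility enters
only through the next lemma.

\begin{Lemma}
\label{lem:generic}
If $\phi$ is admissible over $s$, then $h_{\bar\eta} = h'_{\bar\eta}$ for every
generic point $\eta$ of $X_s$.
\end{Lemma}

\begin{proof}
The set $Z = \Supp(M_Y/M_S)$ is closed. Indeed, let $y \notin Z$, and take a
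chart of $M_Y$ near $\bar y$. On a small enough \'etale neighborhood of $\bar y$,
each of the finitely many generators of the chart is a unit times a section
coming from $M_S$. By Convention~3, the image of this neighborhood does not meet
$Z$.

A point $y$ lies in $Z$ exactly when
$\Mbar_{S,\overline{g(y)}} \to \Mbar_{Y,\bar y}$ is not surjective. By
Convention~2, $\Supp(M_{Y_{\bar s}}/M_{\bar s})$ is therefore the inverse image
of $Z$ in $Y_{\bar s}$. Since $X_{\bar s} \to X_s$ is surjective, some
irreducible component of $X_{\bar s}$ has its generic point over $\eta$. If
$\phi(\eta)$ were in the closed set $Z$, the whole component would be mapped into
$Z$, contrary to admissibility.

Hence $M_{Y,\overline{\phi(\eta)}}$ is generated by its units and the image of
$M_{S,\bar s}$. On the units, both $h_{\bar\eta}$ and $h'_{\bar\eta}$ are given
by $\phi^*$. On the image of $M_{S,\bar s}$ they agree because both log morphisms
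are over $(S, M_S)$.
\end{proof}

We can now prove Theorem~\ref{thm:B}.

\begin{Theorem}
\label{thm:main}
Suppose that $f$ is log smooth and flat, that $X_s$ has no embedded points, and
that $\phi$ is admissible over $s$. Then $h_{\bar x} = h'_{\bar x}$ for all
$x \in X_s$.
\end{Theorem}

\begin{proof}
Represent a given element of $M_{Y,\overline{\phi(x)}}$ by a section $m$ of $M_Y$
on an \'etale neighborhood $V$ of $\phi \circ \bar x$. Then $U = X \times_Y V$ is
an \'etale neighborhood of $\bar x$, and $h(m)$ and $h'(m)$ are sections of $M_X$
over $U$. Each generic point of $U_s$ lies over a generic point of $X_s$, so the
two sections have the same germ there by Lemma~\ref{lem:generic}. By
Proposition~\ref{prop:sections}, they have the same germ at $\bar x$.
\end{proof}

Part (1) of the following corollary contains Theorem~\ref{thm:A}, and part (2)
contains \cite[Theorem~3.1]{Mo1}.

\begin{Corollary}[Rigidity theorem]
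Suppose that $f$ is log smooth.
\begin{enumerate}
\item If $X \to S$ is semistable and $\phi$ is admissible, then $h = h'$.
\item If $f$ is integral, $X_{\bar s} \to \bar s$ is semistable and $\phi$ is
admissible over $s$, then $h_{\bar x} = h'_{\bar x}$ for all $x \in X_s$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The ring $k[\![T_1, \ldots, T_n]\!]/(T_1 \cdots T_l)$ is reduced, and a
noetherian local ring embeds in its completion. Thus a semistable geometric fiber
$X_{\bar s}$ is reduced. Then $X_s$ is reduced too, and has no embedded points.
In (1), $f$ is flat by the definition of semistability. In (2), it is flat
because the underlying morphism of a log smooth and integral morphism of fine log
schemes is flat \cite[Corollary~(4.5)]{Ka1}. Now apply Theorem~\ref{thm:main}, to
every point of $S$ for (1) and to the given point for (2).
\end{proof}

\begin{Remark}
The condition on embedded points cannot be omitted from Theorem~\ref{thm:main}.
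Let $k$ be an algebraically closed field, let $S = \Spec(k)$ with the chart
$\NN \to k$, $1 \mapsto 0$, and put
\[
P = \NN^2 \setminus \{ (1,0), (0,1) \}, \qquad
X = Y = \Spec\bigl(k[P]/(t^{(1,1)})\bigr).
\]
Give $X$ the log structure with chart $\pi : P \to M_X$,
$\alpha(\pi(p)) = t^p$, and map it to $S$ by $\NN \to P$, $1 \mapsto (1,1)$. This
morphism is flat. It is log smooth by \cite[Theorem~(3.5)]{Ka1}, since
$\ZZ \to P^{\mathrm{gp}} = \ZZ^2$ is injective with torsion-free cokernel. The
scheme $X$ is homeomorphic to the union of the two axes in the plane. At both
generic points, $\Mbar_X \simeq \NN$ is generated by the class of $\pi(1,1)$, so
the identity of $X$ is admissible.

The function $\varepsilon = t^{(2,1)}$ is nonzero because $(1,0) \notin P$, while
$\varepsilon t^p = 0$ for all nonzero $p \in P$. Hence
\[
\pi(i,j) \longmapsto (1 + \varepsilon)^{i-j}\, \pi(i,j)
\]
defines a nontrivial automorphism of $(X, M_X)$ over $(S, M_S)$ whose underlying
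morphism is the identity.
\end{Remark}

\end{document}
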